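# Spin and field dependence of ultracold Yb–Li collisions for arbitrary interaction potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive laws for the inelastic losses between metastable Yb($^3$P$_2$) and ground-state $^6$Li that do not depend on the interaction potentials. The derivation includes all partial waves and the dipolar interaction. At low magnetic field $B$, the loss rates of the twenty measured spin configurations have the form $K_0+K_1\sqrt B$ to leading order, and ten numbers fix all forty coefficients. For half of the configurations $K_1$ is never positive and follows from the zero-field rates with no free parameter. The other half determine all spin-exchange differences of the elastic scattering lengths, with their signs, under an explicit generic condition. One common shift of the scattering lengths cannot be determined in this way. At higher fields we locate all crossings of s-wave-coupled thresholds. They lie near 90.5 G and 181 G, and generically produce cusps in three of the four measured loss curves.

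## 1. Introduction

Ultracold gases are controlled largely through their scattering lengths [1]. In a mixture of atoms with spin there is one scattering length for each total spin. Their differences are the exchange couplings needed for impurity physics. For a metastable atom these lengths are complex, and electronic structure theory is not accurate enough to predict them.

Yb($^3$P$_2$)–Li is the prototype of such a mixture. Schäfer *et al.* [2–4] measured its losses for twenty spin configurations at 200 mG. They found flat rates for Li in $F=1/2$, a 40-fold variation for $F=3/2$, and a smooth rise with field up to 800 G. Existing theory consists of coupled-channel calculations on approximate potentials [2,5,6]. For ten randomly scaled potentials, Ref. [2] obtained rates spread over two orders of magnitude. It also noted an approximate symmetry under $(m_J,m_F)\to(-m_J,-m_F)$, often violated by up to 20%.

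Our analysis builds on several known ideas. Zero-field losses in spinor gases are resolved into total-spin channels in Ref. [7]. Threshold cusps and their short-range multichannel theory are classical [8,9] and are reviewed in Ref. [10]; Ref. [11] treats nearby thresholds split by a broken symmetry. Cusps were proposed as a measure of pion scattering lengths in Ref. [12]. Threshold laws for spin-changing collisions themselves are given in Refs. [13,14].

Here we obtain results that hold for every potential without a state exactly at threshold. First, we prove the cusp expansion for degenerate thresholds in the presence of a dipolar tail. Second, we show that its low-field coefficient is a bilinear form with strictly positive weights. This gives a parameter-free prediction and allows the loss data to be inverted. Third, we find the fields at which the losses fail to be smooth. To our knowledge the positivity, the inversion and these fields are new.

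Section 2 sets up the scattering problem and proves the expansion. Sections 3 and 4 apply it to the spin and field dependence, and Section 5 discusses its scope.

## 2. Theory

In units with $\hbar^2/2\mu=1$, where $\mu$ is the reduced mass, the Hamiltonian is

$$H=-\nabla^2+h(B)+V(\mathbf x),\qquad V=\frac{3D(\hat{\mathbf x})}{r^3}+O(r^{-6}).$$

The atomic Hamiltonian $h(B)$ is a finite matrix, linear in $B$. The interaction $V$ is any bounded Hermitian matrix function. Its dipolar part is $D=\sum D_{ij}\hat x_i\hat x_j$ with $\sum D_{ii}=0$. Only the Zeeman term breaks rotation and time-reversal symmetry. The Hamiltonian of Refs. [2,5] has this form once its repulsive wall is capped at an arbitrarily large height.

The channels $e_m$ are real eigenvectors of $h(B)$, analytic in $B$, with energies $E_m$ and definite internal angular momentum projection $M$. For entrance channel $n$ at zero collision energy, put $k_m=\sqrt{E_n-E_m}$ with $\operatorname{Im}k_m\ge0$.

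Fix a reference field $B_0$ and let $t=|B-B_0|^{1/2}$. We call a channel *slow* if it is degenerate with $n$ at $B_0$, and *fast* if it lies below $n$ there. We assume that the slow thresholds separate linearly in $B-B_0$. The diagonal matrix of their $k_m$ is denoted $\mathbf k$.

In the channel basis the interaction $V_B$ depends analytically on $B$. The wave function is $\Psi=e_n-G_B\phi$, where

$$(1+V_BG_B)\,\phi=V_Be_n. \tag{1}$$

Here $G_B$ convolves channel $m$ with $g_{k_m}=e^{ik_mr}/4\pi r$. We omit the subscript $B$ at $B=B_0$. The outgoing amplitudes are $f_m(\hat{\mathbf q})=-\hat\phi_m(k_m\hat{\mathbf q})/4\pi$, and the loss rate coefficient is

$$K=\frac{4\pi\hbar}{\mu}\lambda,\qquad \lambda=\sum_{m\ \rm fast}k_m\langle|f_m|^2\rangle ,$$

where $\langle\cdot\rangle$ is the angular average. For $^{174}$Yb–$^6$Li, $\lambda=1\,a_0$ corresponds to $7.3\times10^{-12}\,{\rm cm^3/s}$.

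For $B_0=0$ this is the quantity measured in Ref. [2], where pure Zeeman transitions leave the atoms trapped. Adding the open slow channels to the sum gives the total inelastic length $\lambda^{\rm tot}$.

We exclude a bound or half-bound state exactly at threshold. Precisely, let $Y$ have the norm $\sup(1+r)^{2+\epsilon}|\phi|$ with $0<\epsilon<1$. We assume that $1+VG$ is injective on $Y$. A null vector would decay faster than $r^{-3}$, so the choice of $\epsilon$ is immaterial.

**Result 1.** *There is a matrix $A=\alpha-i\beta$ on the slow channels that conserves $M$, with $\alpha,\beta$ real symmetric and $\beta\ge0$, such that for every $\delta>0$*

$$\lambda=\psi^\dagger\beta\psi+O(t^{2-\delta}),\qquad \psi=(1+i\mathbf kA)^{-1}e_n, \tag{2}$$

$$\lambda^{\rm tot}=\lambda+\sum_{m\ \rm slow,\ open}k_m\left(|A_{mn}|^2+\langle|D_{mn}|^2\rangle\right)+O(t^{2-\delta}). \tag{3}$$

*If $D=0$, the remainder in (2) is $c\,(B-B_0)+O(t^3)$, with the same $c$ on both sides of $B_0$.*

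*Derivation.* We expand the integral equation in weighted spaces, in the manner of Ref. [15]. Write $\bar r=1+r$.

(i) *Stability.* $G$ maps the unit ball of $Y$ to equicontinuous functions of size $O(\bar r^{-\epsilon})$. Since $V=O(\bar r^{-3})$, the operator $VG$ is compact on $Y$, and $1+VG$ is invertible. The bound $|g_k-g_{k'}|\le C|k-k'|^{\epsilon/2}r^{\epsilon/2-1}$ makes $V_BG_B$ norm continuous in $B$. Hence $(1+V_BG_B)^{-1}$ is uniformly bounded near $B_0$.

(ii) *The dipolar tail.* Take a smooth radial function $\rho$ of compact support and unit integral, and set $V_d=\rho*\sum D_{ij}\partial_i\partial_j r^{-1}$. This equals $3D/r^3$ at large $r$ and averages to zero on every sphere about the origin. Its Fourier transform is $-4\pi\hat\rho(q)D(\hat{\mathbf q})$.

For $\operatorname{Im}k>0$ we have $g_k*r^{-1}=(e^{ikr}-1)/k^2r$. Differentiating, and passing to real $k$ by continuity, gives

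$$g_k*V_d=\rho*\left[D(\hat{\mathbf x})\frac{\Phi(kr)}r\right],$$

$$\Phi(z)=-e^{iz}-\frac{3ie^{iz}}z+\frac{3(e^{iz}-1)}{z^2}=\frac12+\frac{z^2}8+\dots$$

Both $\Phi$ and $\Phi'$ are bounded for $\operatorname{Im}z\ge0$, and $\Phi$ has no linear term. Therefore $g_k*V_d$ is $O(\bar r^{-1})$ and uniformly Lipschitz in $k$. It differs from $g_0*V_d$ by $O(|k|^{2-\epsilon}\bar r^{1-\epsilon})$.

(iii) *The matrix $A$.* For a constant slow vector $v$, let $\phi_v=(1+VG)^{-1}Vv$ and

$$\chi_v=\phi_v-V_dv=(V-V_d)v-VG\phi_v .$$

By (i), $\chi_v=O(\bar r^{-3-\epsilon})$. With (ii) this gives $G\phi_v=O(\bar r^{-1})$, and so $\chi_v=O(\bar r^{-4})$. Define $Av$ as the slow part of $(4\pi)^{-1}\int\chi_v\,d^3x$. This is the scattering-length matrix.

The function $(v-G\phi_v)^\dagger\phi_v$ is real because $V$ is Hermitian. Integrating its imaginary part over growing balls gives the optical theorem

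$$v^\dagger\beta v=\sum_{m\ \rm fast}k_m\langle|f_m[\phi_v]|^2\rangle\qquad\text{at }B_0. \tag{4}$$

Axial symmetry makes $A$ conserve $M$. Time reversal followed by a rotation by $\pi$ about the $y$ axis is a symmetry at every field. It gives the usual reciprocity $A=A^{\mathsf T}$.

(iv) *Changing the field.* In slow channels, $g_k-g_0=ik/4\pi+O(|k|^{2-\epsilon}r^{1-\epsilon})$. In all others, $g_{k_m}$ changes uniformly by $O(t^2)$. Apply these estimates to $\chi_v$, and (ii) to $V_dv$:

$$(G_B-G)\phi_v=i\mathbf kAv+O(t^{2-\epsilon}\bar r^{1-\epsilon}). \tag{5}$$

Since $V_B-V=O(t^2\bar r^{-3})$, it follows that

$$(1+V_BG_B)\phi_v=V_B(1+i\mathbf kA)v+O(t^{2-\epsilon})\quad\text{in }Y.$$

Choosing $v=\psi$ and comparing with (1), we obtain $\phi=\phi_\psi+O(t^{2-\epsilon})$ in $Y$.

(v) *The fluxes.* For $u\in Y$, the root mean square of $\hat u$ on the sphere of radius $k$ is at most $Ck^{\epsilon-1}\|u\|_Y$. To see this, rescale to $k=1$. The part of $u$ inside the unit ball is then integrable, and the Sobolev trace theorem applies to the rest. Replacing $\phi$ by $\phi_\psi$ thus changes fast amplitudes by $O(t^{2-\epsilon})$ and slow ones by $O(t)$.

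Next, $\hat\chi_v$ is Hölder continuous with exponent $1-\epsilon$. Resetting the fast momenta to their values at $B_0$ therefore costs $O(t^{2-2\epsilon})$, and (4) yields (2). In slow channels $f_m=-A_{mn}+D_{mn}(\hat{\mathbf q})+O(t^{1-\epsilon})$. Since $\langle D_{mn}\rangle=0$, this yields (3).

(vi) *The case $D=0$.* Now use the norm $\sup\bar r^4|\phi|$, in which $V_BG_B-VG=O(t)$. We have $\phi_v=O(\bar r^{-6})$. One more Taylor term replaces the remainder in (5) by $(B-B_0)G'\phi_v+O(t^3\bar r^2)$. The kernel of $G'$ is $O(1+|\mathbf x-\mathbf y|)$. It is the same on both sides of $B_0$, because $k_m^2$ is analytic in $B$.

Step (iv) then gives $\phi=\phi_\psi+(B-B_0)\eta+O(t^3)$, with a fixed $\eta=O(\bar r^{-5})$. The transforms $\hat\phi_v$ and $\hat\eta$ are $C^2$ and $C^1$, respectively. Each fast amplitude therefore differs from its value in (4), with $v=\psi$, by a fixed linear term and $O(t^3)$. ∎

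## 3. Spin dependence

We first take $B_0=0$, for atomic spins $J\ge F>0$ with $g_J>g_F$. For Yb–Li, $J=2$ and $g_J\approx3/2$, while $g_F\approx-2/3$ for $F=1/2$ and $+2/3$ for $F=3/2$. The slow channels are the sublevels $|m_J,m_F\rangle$. Rotation invariance gives

$$A=\sum_T(\alpha_T-i\beta_T)P_T,$$

where $P_T$ projects on total spin $T$ of $\mathbf J+\mathbf F$. Each $F$ has its own set of scattering lengths.

All configurations of Ref. [2] are of the form $e=|m_J,F\rangle$ or its mirror image $|-m_J,-F\rangle$. Call their loss lengths $\lambda_+$ and $\lambda_-$. On the subspace with $M=m_J+F$, define

$$N=F-F_z,\qquad w_T=e^\dagger P_Te,\qquad W_{TT'}=-e^\dagger P_T\sqrt N\,P_{T'}e,$$

$$\mathcal E(x,y)=\sum_{T<T'}W_{TT'}\,(x_T-x_{T'})(y_T-y_{T'}).$$

The field enters through $\kappa=\sqrt{2\mu(g_J-g_F)\mu_BB}/\hbar$. At 200 mG, $1/\kappa\approx1150\,a_0$ for $F=3/2$ and $715\,a_0$ for $F=1/2$.

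**Result 2.** *With $\lambda_0=\sum_Tw_T\beta_T$, for every $\delta>0$,*

$$\lambda_+=\lambda_0+2\kappa\,\mathcal E(\alpha,\beta)+O(B^{1-\delta}), \tag{6}$$

$$\lambda_-=\lambda_0-2\kappa\,\mathcal E(\beta,\beta)+O(B^{1-\delta}). \tag{7}$$

*All weights $W_{TT'}$ between distinct $T,T'$ in the subspace are strictly positive. Hence $\lambda_-$ initially falls as $\sqrt B$ unless all the $\beta_T$ involved are equal, and the zero-field rates fix its slope.*

*Derivation.* To first order in $B$, the channel $|m_J+d,F-d\rangle$ lies $d\kappa^2$ above $e$. Thus $i\mathbf k=-\kappa\sqrt N+O(B^{3/2})$. By a rotation through $\pi$, the mirror state is equivalent to $e$ in a reversed field. There the same channels are open, and $i\mathbf k=i\kappa\sqrt N+O(B^{3/2})$. Expanding (2) gives the first-order terms

$$2\kappa\,e^\dagger\beta\sqrt N\alpha e\qquad\text{and}\qquad-2\kappa\,e^\dagger\beta\sqrt N\beta e .$$

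The matrix $e^\dagger P_T\sqrt NP_{T'}e$ is real and symmetric. Its rows sum to zero because $Ne=0$. Its bilinear form is therefore $\mathcal E$, which proves (6) and (7).

For positivity, use the basis $|T,M\rangle$. There $F_z$ is tridiagonal with nonzero off-diagonal elements [16]. Choose the signs of the basis vectors so that those of $N$ are negative. Then $\exp(-sN)$ has strictly positive entries for $s>0$. Since $e$ is the unique ground state of $N$, the Perron–Frobenius theorem shows that its components are nonzero and have one sign. Finally,

$$\sqrt N=\frac1{2\sqrt\pi}\int_0^\infty\big(1-\exp(-sN)\big)\,s^{-3/2}\,ds$$

has strictly negative off-diagonal entries. Hence $W_{TT'}>0$. ∎

For $F=1/2$ we have $w_{5/2}=(3+m_J)/5$ and $W=w_{5/2}w_{3/2}$. Table 1 gives the weights for $F=3/2$.

**Table 1.** Weights for $J=2$, $F=3/2$, evaluated from Clebsch–Gordan coefficients. Subscripts denote $2T$.

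| $m_J$ | $w_7$ | $w_5$ | $w_3$ | $w_1$ | $W_{75}$ | $W_{73}$ | $W_{71}$ | $W_{53}$ | $W_{51}$ | $W_{31}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 2 | 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 1 | 4/7 | 3/7 | 0 | 0 | 0.2449 | 0 | 0 | 0 | 0 | 0 |
| 0 | 2/7 | 18/35 | 1/5 | 0 | 0.1875 | 0.0335 | 0 | 0.1597 | 0 | 0 |
| −1 | 4/35 | 27/70 | 2/5 | 1/10 | 0.0853 | 0.0290 | 0.0056 | 0.2296 | 0.0276 | 0.0986 |
| −2 | 1/35 | 6/35 | 2/5 | 2/5 | 0.0217 | 0.0089 | 0.0056 | 0.1297 | 0.0451 | 0.2517 |

The twenty intercepts and twenty slopes thus depend on only six $\beta_T$ and four differences of the $\alpha_T$. We now invert this dependence. Let $T_q=J+F-q$, and for $q=1,\dots,2F$ define

$$\Delta_q=\sum_{p<q}W_{T_pT_q}(\beta_{T_q}-\beta_{T_p}),\qquad\text{with the weights for }m_J=J-q .$$

**Result 3.** *The zero-field rates determine every $\beta_T$. If no $\Delta_q$ vanishes, the slopes of $\lambda_+$ determine every difference $\alpha_T-\alpha_{T'}$, including its sign. This condition is generic. It holds in particular when $\beta_{T_0}<\beta_{T_1}\le\dots\le\beta_{T_{2F}}$.*

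*Derivation.* For $m_J=J-q$, only $T_0,\dots,T_q$ occur, and $w_{T_q}>0$. The equations for the $\beta_T$ are therefore triangular and solvable.

The slope $\mathcal E(\alpha,\beta)$ is linear in the differences $\alpha_{T_p}-\alpha_{T_0}$ with $p\le q$. The coefficient of the last of these is $\Delta_q$, so this system is triangular too. Because $W>0$, each $\Delta_q$ is a nonzero linear form in the $\beta_T$, and it is positive under the stated ordering. ∎

The result is optimal in two respects.

First, loss rates cannot in general fix a common shift of the $\alpha_T$. Take an interaction that does not couple partial waves, and move it outwards by $\ell$ around a hard core of radius $\ell$. The radial solution $u(r)$ becomes $u(r-\ell)$. This adds $\ell$ to every $\alpha_T$ but changes no loss rate at any field.

Second, the parameters of a given $F$ obey no general constraint except $\beta_T\ge0$. Couple each multiplet $T$ to a copy at energy $-k^2$ by a real $2\times2$ square well of radius $R>\max\alpha_T$. The s-wave log-derivative matrix at $R$ is $\mathcal Y=\sqrt U\coth(R\sqrt U)$, where $U=V+h$. It takes every real symmetric value with $U>-\pi^2/R^2$, and such wells support no zero-energy state in higher partial waves. For $\mathcal Y_{22}=0$, the outgoing boundary condition gives

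$$\frac1{R-\alpha_T+i\beta_T}=\mathcal Y_{11}-\frac{i\mathcal Y_{12}^2}{k},$$

which can be solved for any $\alpha_T$ and any $\beta_T\ge0$.

The flat rates observed for $F=1/2$ amount to the single condition $\beta_{3/2}\approx\beta_{5/2}$. This is close to the exceptional case $\Delta_1=0$, but for $D=0$ the next order still gives information. The unknown term $cB$ of Result 1 cancels between mirror states. So do the cross terms between the zeroth and second orders of $\psi$. What remains is

$$\tfrac12(\lambda_++\lambda_-)=\lambda_0+\kappa\,\mathcal E(\alpha-\beta,\beta)+\kappa^2\big\|\beta^{1/2}\sqrt NAe\big\|^2+O(B^{3/2}).$$

For $\beta_{3/2}=\beta_{5/2}>0$ this becomes $\lambda_0[1+\kappa^2W(\alpha_{5/2}-\alpha_{3/2})^2]$, which determines the magnitude of the exchange coupling.

We now compare with the $F=3/2$ data. Write $K(m_J)$ for the zero-field rate with $m_F=3/2$, and $K_T=4\pi\hbar\beta_T/\mu$. Table 1 gives the identity

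$$K_{1/2}=\tfrac52\,[K(-2)-2K(0)]+\tfrac{19}{14}K_{7/2}+\tfrac{15}7K_{5/2}. \tag{8}$$

Reference [3] reports roughly $K(2)=1$, $K(0)=4$ and $K(-2)=40$, in units of $10^{-11}\,{\rm cm^3/s}$. These values are uncertain at the level of tens of percent, and we treat them as zero-field rates. In the same units they imply

$$K_{1/2}\gtrsim80,\qquad K_{3/2}\lesssim19,\qquad K_{5/2}\lesssim7 .$$

The single channel $T=1/2$ then supplies at least 80% of the largest measured loss. Its rate is about three times the universal value of $2.9\times10^{-10}\,{\rm cm^3/s}$ [5,17]. The $F=1/2$ manifold has no $T=1/2$ state, so this loss cannot be s-wave hyperfine relaxation.

With the same values, the first-order term in (7) lowers the rate of $|2,-3/2\rangle$ by 8–17% at 200 mG. In (6), changing $\alpha_{1/2}$ by $100\,a_0$ changes the rate of $|-2,3/2\rangle$ by about 10%. Even at such a small field, the $\sqrt B$ terms have the size of the mirror asymmetry seen in the calculations of Ref. [2].

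If Zeeman products are counted as loss, (3) replaces the slope in (7) by $\kappa[\mathcal E(\alpha,\alpha)-\mathcal E(\beta,\beta)]$. It also adds dipolar terms, which are small because $|D_{mn}|<1\,a_0$.

Existing data do not yet test (7). For $|1,-3/2\rangle$, Ref. [3] found lifetimes of $4.8(2)$ ms at 100 mG and $4.4(2)$ ms at 200 mG. We predict a change of a few percent in the opposite direction. However, the measured difference is only 1.4 standard errors, and the atom numbers are uncertain by 30%.

## 4. Magnetic field dependence

We next ask where a square-root singularity can occur at $B_0>0$. Since $A$ conserves $M$, Result 1 requires a second slow channel with the same $M$ as the entrance channel.

We take the Zeeman shift of Yb to be linear, which is accurate to the kHz level at the fields found below. Let $\Delta_{\rm hf}=h\times228.2$ MHz be the hyperfine splitting of $^6$Li, and let $g_s$ and $g_i$ be its electronic and nuclear $g$ factors. Define

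$$x=\frac{(g_s-g_i)\mu_BB}{\Delta_{\rm hf}},\qquad g=\frac{g_J-g_i}{g_s-g_i}\approx\frac34 .$$

We number the Li states $|1\rangle,\dots,|6\rangle$ by increasing energy. Their low-field labels $(F,m_F)$ are, in order,

$$(\tfrac12,\tfrac12),\ (\tfrac12,-\tfrac12),\ (\tfrac32,-\tfrac32),\ (\tfrac32,-\tfrac12),\ (\tfrac32,\tfrac12),\ (\tfrac32,\tfrac32).$$

**Result 4.** *For $1/2<g<1$ and $B>0$, two channels of equal $M$ in the $^3$P$_2$ manifold are degenerate only in the following cases:*

$$(m_J,|6\rangle)\leftrightarrow(m_J+2,|2\rangle)\quad\text{at}\quad x=\frac{g-1/3}{g(2g-1)},$$

$$(m_J,|3\rangle)\leftrightarrow(m_J-1,|4\rangle)\quad\text{at}\quad x=\frac{g-1/3}{g(1-g)}.$$

*At such a crossing, with partner channel $m$,*

$$\lambda(B)-\lambda(B_0)=O(t^{2-\delta})+\begin{cases}-2|k_m|\,\beta_{mn}^2,&m\text{ open},\\ \ \ \,2|k_m|\,\alpha_{mn}\beta_{mn},&m\text{ closed}.\end{cases} \tag{9}$$

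*At all other positive fields $\lambda$ has no square-root term.*

*Derivation.* Put $s_\pm=\sqrt{1\pm2x/3+x^2}$. At fixed $M$, the Breit–Rabi formula [18] gives the thresholds as a common term plus $\Delta_{\rm hf}\,u_j/2$, where

$$u_1=-s_+-gx,\qquad u_2=-s_-+gx,\qquad u_3=1+(3g-1)x,$$

$$u_4=s_-+gx,\qquad u_5=s_+-gx,\qquad u_6=1-(3g-1)x .$$

For $x>0$ we have

$$\max(1,x)<s_+<1+x,\qquad s_++s_->2\max(1,x),\qquad 0<s_+-s_-<2x/3 .$$

These inequalities give $u_1<\{u_2,u_6\}<u_5<\{u_3,u_4\}$, so only two pairs can cross.

The equation $u_2=u_6$ reads $s_-=(4g-1)x-1$, and $u_3=u_4$ reads $s_-=1+(2g-1)x$. Squaring leaves one positive root in each case, as stated. Both pairs reverse their order between $x=0$ and $x=\infty$, so both roots are true crossings. They are simple roots, so the thresholds separate linearly.

Equation (9) is the first-order term of (2). Without a partner of equal $M$, we have $\psi=e_n$ and that term is absent. ∎

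For $g=3/4$ the roots are $x=10/9$ and $20/9$, or **90.5 G** and **181 G**. A change of $10^{-3}$ in $g$ moves them by 0.3 G and 0.9 G. For the $m_J=0$ curves measured in Ref. [2], the consequences are as follows.

| Li state | Crossing | Partner channel | Partner is open |
|---|---|---|---|
| $F=1/2,\ m_F=+1/2$ | none | – | – |
| $F=1/2,\ m_F=-1/2$ | 90.5 G | $m_J=-2$, Li state 6 | above |
| $F=3/2,\ m_F=-3/2$ | 181 G | $m_J=-1$, Li state 4 | below |
| $F=3/2,\ m_F=+3/2$ | 90.5 G | $m_J=+2$, Li state 2 | below |

On the open side, the trap loss falls with infinite slope whenever $\beta_{mn}\neq0$. By (3), the coefficients of $|k_m|$ in $\lambda^{\rm tot}$ are $\operatorname{Re}A_{mn}^2$ on the open side, apart from the dipolar term, and $-\operatorname{Im}A_{mn}^2$ on the closed side. The two sides together thus measure the complex exchange amplitude up to its conventional sign.

No symmetry forces $A_{mn}$ to vanish, but its size depends on the potentials. At 181 G the channels are coupled directly by electron spin exchange. At 90.5 G the hyperfine interaction must also act during the collision.

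One gauss from the crossings, $1/|k_m|$ is about $400\,a_0$ and $750\,a_0$, respectively. As an illustration, $|A_{mn}|=40\,a_0$ at 181 G would change the total rate by about $10^{-11}\,{\rm cm^3/s}$ within 1 G. The survey of Ref. [4] used steps of 20 G and would not have resolved such a feature.

## 5. Conclusions

We have derived the low-field spin dependence of Yb($^3$P$_2$)–Li losses, and located the cusps in their field dependence, without using any potential curve. The mirror symmetry seen in earlier calculations is exact at zero field and is generically broken at order $\sqrt B$. The breaking is useful. States with $m_F=-F$ test the theory with no free parameter, and states with $m_F=+F$ give the elastic exchange couplings. One additional measurement of an elastic shift for each $F$ would then fix all six complex scattering lengths. Results 1–3 apply equally to other pairs of distinguishable atoms with spin that meet the stated assumptions.

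The expansions are asymptotic, and their remainders depend on the potential. They describe free-space collisions at energies well below the channel splittings. We have not treated the optical lattice, which may modify the coefficients at the lowest fields. Nor do the results explain why $\beta_{7/2}$ is small, or decide whether the rise towards 800 G is a broad resonance.

The most direct tests would be relative loss measurements on mirror pairs below about 1 G, and fine scans around 90.5 G and 181 G.
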